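\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\bc}{\mathbf{c}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the edge bound for defective DP-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_{DP}(i,j,n)$ be the least number of edges in an $n$-vertex simple graph
that is critical for $(i,j)$-defective DP-coloring. Kostochka and Xu proved a
lower bound on $g_{DP}(i,j,n)$ for $i=1,2$ and $j\ge 2i$ that is attained for
infinitely many $n$. We give a short proof, which divides each edge between its
ends and then builds a coloring directly. It works for all $i\ge1$ and
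$j\ge 2i$. Thus it also yields the bound of Jing, Kostochka, Ma and Xu for
$i\ge3$ and $j\ge 2i+1$, and covers the remaining case $j=2i\ge6$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{defective $2$-coloring} with defects $i$ and $j$ splits the vertices of
a graph into two classes that induce subgraphs of maximum degree at most $i$ and
at most $j$. A much studied question is how few edges a minimal graph without
such a coloring can have. Borodin and Kostochka~\cite{BK} found a sharp bound for
$j\ge 2i+2$. List versions were studied by Havet and Sereni~\cite{HS} and by
Hendrey and Wood~\cite{HW}.

We consider this question for DP-coloring, a generalization of list coloring due
to Dvo\v r\'ak and Postle~\cite{DP}. Only lists of size two will be needed.

\begin{definition}
A \emph{cover} of a simple graph $G$ is a pair $\HH=(L,H)$, where $H$ is a graph
whose vertices, called \emph{nodes}, are partitioned into pairs
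$L(v)=\{p(v),r(v)\}$, $v\in V(G)$. For $u\ne v$, the edges of $H$ between $L(u)$
and $L(v)$ form a matching, which is empty unless $uv\in E(G)$. The node $p(v)$
is \emph{poor} and the node $r(v)$ is \emph{rich}. The cover is \emph{full} if
the matching of every edge of $G$ is perfect.
\end{definition}

\begin{definition}
An \emph{$\HH$-map} $\varphi$ chooses a node $\varphi(v)\in L(v)$ for each
$v\in V(G)$. It is an \emph{$\HH$-coloring} if each chosen poor node has at most
$i$ chosen neighbors and each chosen rich node has at most $j$. The graph $G$ is
\emph{$(i,j)$-colorable} if it has an $\HH$-coloring for every cover $\HH$. It is
\emph{$(i,j)$-critical} if it is a minimal graph, under taking subgraphs, that is
not $(i,j)$-colorable.
\end{definition}

Enlarging a matching cannot create a coloring, so it is enough to consider full
covers. For multigraphs, one allows a separate matching for each parallel
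edge~\cite{BKP}. Write $f_{DP}(i,j,n)$ and $g_{DP}(i,j,n)$ for the least size of
an $(i,j)$-critical multigraph and simple graph, respectively, of order $n$.
Jing, Kostochka, Ma, Sittitrai and Xu bounded $f_{DP}$ for all $i\le j$. In the
range $j\ge 2i\ge2$ their result is as follows.

\medskip
\noindent{\bf Theorem A} (\cite{JKMSX}){\bf.} {\em Each of the following bounds
is attained for infinitely many $n$:
\begin{enumerate}
\item $f_{DP}(i,j,n)\ge\frac{(2i+1)n+j-2i}{i+1}$ for $i\ge1$ and $j\ge2i+1$;
\item $f_{DP}(i,2i,n)\ge\frac{4in+2}{2i+1}$ for $i\ge2$, and
$f_{DP}(1,2,n)\ge\frac{7n+1}{5}$.
\end{enumerate}}
\medskip

Simple graphs need more edges. The relevant inequality is
\begin{equation}\label{bound}
g_{DP}(i,j,n)\ge\frac{(2i+1)n+j-i+1}{i+1}.
\end{equation}
It was proved first by Jing, Kostochka, Ma and Xu for large $i$, and then by
Kostochka and Xu for small $i$.

\medskip
\noindent{\bf Theorem B} (\cite{JKMX}){\bf.} {\em For $i\ge3$ and $j\ge2i+1$,
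inequality~\eqref{bound} holds, with equality for infinitely many $n$.}

\medskip
\noindent{\bf Theorem C} (\cite{KX}){\bf.} {\em For $i\in\{1,2\}$ and $j\ge2i$,
inequality~\eqref{bound} holds, with equality for infinitely many $n$.}
\medskip

The proof of Theorem~C in~\cite{KX} studies a smallest counterexample to a
weighted statement. It needs a series of lemmas on sets of low potential,
separate reducible configurations for $i=1$ and $i=2$, and discharging. Our aim
is to replace all of this by one direct argument that does not depend on $i$.

\section{Results}

We prove the following common extension of Theorems~B and~C.

\begin{theorem}\label{main}
Let $i\ge1$ and $j\ge2i$. Every $(i,j)$-critical simple graph with $n$ vertices
has at least $\frac{(2i+1)n+j-i+1}{i+1}$ edges. For each such pair $(i,j)$, this
bound is attained for infinitely many $n$.
\end{theorem}

The case $j=2i\ge6$ is in neither Theorem~B nor Theorem~C, and to our knowledge
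is new. Passing to a critical subgraph gives a coloring statement.

\begin{corollary}
Let $i\ge1$ and $j\ge2i$. A simple graph is $(i,j)$-colorable if each of its
subgraphs $F$ satisfies $(i+1)|E(F)|\le(2i+1)|V(F)|+j-i$. The term $j-i$ cannot
be replaced by $j-i+1$.
\end{corollary}

The idea is to put $i+1$ tokens on each edge and divide them between its ends,
aiming at $2i+1$ tokens per vertex. A vertex that holds all tokens of some edge
takes the color that avoids a conflict on this edge. It then has at most $i$
other tokens, and they pay for its conflicts. The remaining vertices are the
roots of a forest, and we color nearly all of them greedily.

Several ingredients are borrowed. Moving tokens along paths is the standard
technique for orientations with bounded indegrees~\cite{Ha}. Treating certain
vertices as edges, and orienting these edges, comes from~\cite{JKMX,KX}. Steps~1
and~3 in Section~\ref{sec:proof} follow the ``half edge'' lemma at the end
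of~\cite[Section~4]{KX}, which combines an extremal choice in the style of
Lov\'asz~\cite{Lo} with an Eulerian orientation. Halving the edges of directed
cycles and then proceeding greedily in an acyclic order (Lemma~\ref{shares} and
Step~2) adapts an idea of Nadara and Smulewicz~\cite{NS}. What we add is the
forest and its levels (Lemmas~\ref{forest} and~\ref{levels}), which let these
ideas act on the whole graph with no reductions. None of the cited results is
used in the proofs.

Section~\ref{sec:frame} reduces the lower bound to a statement about tokens,
which is proved in Sections~\ref{sec:lemmas} and~\ref{sec:proof}.
Section~\ref{sec:constr} shows sharpness and recovers the weighted form of the
bound given in~\cite{KX}.

\section{Notation and a more general statement}\label{sec:frame}

From now on, $i\ge1$ and $j\ge2i$ are fixed, $G$ is a simple graph, and $\HH$ is
a full cover of $G$. A subgraph of $G$ inherits the lists of its vertices and the
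matchings of its edges. We write $a^+=\max\{a,0\}$. The \emph{potential} of $G$
is
\[
\rho(G)=(2i+1)|V(G)|-(i+1)|E(G)|.
\]

Given an $\HH$-map $\varphi$, we call $\varphi(v)$ the \emph{color} of $v$. We
put $c(v)=i$ if this color is poor and $c(v)=j$ if it is rich. An edge $uv$ is a
\emph{conflict} if $\varphi(u)\varphi(v)\in E(H)$. Thus $\varphi$ is an
$\HH$-coloring exactly when each vertex $v$ is in at most $c(v)$ conflicts. To
\emph{flip} a vertex is to change its color. Since $\HH$ is full, flipping one
end of an edge always changes whether that edge is a conflict.

\begin{definition}
A \emph{distribution} on $G$ puts $i+1$ tokens on each edge and divides them
between its ends. Let $t(u,v)$ be the number of tokens of $uv$ held by $u$. The
\emph{load} of $u$ is $t(u)=\sum_{v\in N(u)}t(u,v)$, and $u$ is
\emph{overloaded} if $t(u)>2i+1$. The \emph{excess} of the distribution is
$\sum_u(t(u)-2i-1)^+$.
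\end{definition}

Let $v_0v_1\dots v_m$ be a path or a cycle with $t(v_{s-1},v_s)\ge1$ for all $s$.
To \emph{shift} along it is to pass one token of each edge $v_{s-1}v_s$ from
$v_{s-1}$ to $v_s$. A shift along a cycle changes no load. A shift along a path
moves one unit of load from $v_0$ to $v_m$.

\begin{theorem}\label{tokens}
If $G$ has a distribution of excess at most $j-i$, then $G$ has an
$\HH$-coloring. If the excess is $0$, then in addition we may prescribe the
colors of the vertices of load $0$ and require that these vertices are in no
conflicts.
\end{theorem}

\begin{corollary}\label{crit}
If $G$ has no $\HH$-coloring, but $G[A]$ has one for every $A\subsetneq V(G)$,
then $\rho(G)\le i-j-1$.
\end{corollary}

\begin{proof}
Take a distribution of minimum excess. Let $A$ consist of the overloaded vertices
and all vertices that can be reached from them by a path admitting a shift. No
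vertex of $A$ holds a token of an edge leaving $A$. By minimality, each vertex of
$A$ has load at least $2i+1$.

Suppose $A\ne V(G)$, and color $G[A]$. On the graph $G-E(G[A])$, our distribution
has excess $0$ and the vertices of $A$ have load $0$. By Theorem~\ref{tokens},
the coloring of $G[A]$ extends to $G$, a contradiction. So $A=V(G)$, and the
excess equals $\sum_u(t(u)-2i-1)=-\rho(G)$. By Theorem~\ref{tokens} again, it is
at least $j-i+1$.
\end{proof}

An $(i,j)$-critical graph satisfies the hypothesis of Corollary~\ref{crit} for
some full cover. This gives the lower bound in Theorem~\ref{main}.

\section{Basic lemmas}\label{sec:lemmas}

Fix a distribution of excess at most $j-i$. If $v$ holds all tokens of an edge
$uv$, we say that $uv$ is \emph{one-sided}, that $u$ is a \emph{parent} of $v$,
and that $v$ is a \emph{child} of $u$. Since $i\ge1$, such an edge stops being
one-sided when a token is passed from the child to the parent.

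A shift is \emph{allowed} if it is along a cycle, or along a path that starts at
an overloaded vertex. Allowed shifts do not increase the excess, and when the
excess is $0$ they change no load. So in proving Theorem~\ref{tokens} we may
assume that
\begin{equation}\label{stable}
\mbox{\em no allowed shift decreases the number of one-sided edges.}
\end{equation}

\begin{lemma}\label{forest}
Overloaded vertices have no parents, and the parent relation defines a rooted
spanning forest of $G$.
\end{lemma}

\begin{proof}
A shift from an overloaded vertex to a parent would violate~\eqref{stable}. A
vertex with two parents would be overloaded, so each vertex has at most one
parent. Finally, a shift along a cycle in which each vertex is followed by its
parent would violate~\eqref{stable}.
\end{proof}

Let $R$ be the set of \emph{roots}, that is, of vertices with no parent. Define a
digraph $D$ on $R$ as follows. Each edge $xw$ with $x\in R$, $w\notin R$ and
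$t(x,w)\ge1$ gives an arc from $x$ to the root $y$ of the tree containing $w$.
The \emph{route} of this arc is the edge $xw$ followed by the path from $w$ to
$y$ in the tree. The arc is \emph{short} if $w$ is a child of $y$ and $t(x,w)=1$.
Otherwise it is \emph{long}.

Since $G$ is simple and $t(x,w)\ge1$, the vertex $w$ is not a child of $x$. Hence
every loop of $D$ is long, and its route is a cycle.

\begin{lemma}\label{levels}
There is a function $h:R\to\{0,1,2,\dots\}$ that vanishes on overloaded vertices
and satisfies $h(x)\ge h(y)$ for every arc from $x$ to $y$, with strict
inequality if the arc is long.
\end{lemma}

\begin{proof}
Each route admits a shift. After this shift, the tree edges of the route, of
which there is at least one, are no longer one-sided. Its first edge $xw$ becomes
one-sided only if $t(x,w)=1$. So the number of one-sided edges does not increase,
and it decreases if the arc is long.

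The routes of the arcs of a directed cycle or path in $D$ run through different
trees, so together they form a cycle or path in $G$. By~\eqref{stable}, no long
arc lies on a directed cycle, or on a directed path starting at an overloaded
vertex. Hence a directed walk uses each long arc at most once, and uses none if
it starts at an overloaded vertex. Let $h(x)$ be the maximum number of long arcs
on a directed walk starting at $x$.
\end{proof}

All vertices in the tree of a root $x$ are said to have \emph{level} $h(x)$. Let
$R_k$ be the set of roots of level $k$.

A non-root $w$ is a \emph{link} if some edge $xw$ gives an arc from $x$ to a root
$y$ with $h(y)=h(x)$. This arc is short, so $x\ne y$, the parent of $w$ is $y$,
and $t(w,x)+t(w,y)=i+(i+1)$. As $w$ is not overloaded, it holds no other tokens,
and so all its other neighbors are its children. We call $x$ and $y$ the
\emph{ends} of $w$, and view the links as the edges of a loopless multigraph on
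$R$.

An edge of $G$ is \emph{plain} if it is not one-sided and joins a root to a
vertex that is not a link. Each edge at a root $x$ is plain, or goes to a link
with end $x$, or goes to a child that is not a link. By Lemma~\ref{levels} and
the definition of links,
\begin{equation}\label{plain}
\mbox{\em a plain edge at $x\in R_k$ goes to a root or to a vertex of level less
than $k$.}
\end{equation}

Each link will be either \emph{owned} by one of its ends or \emph{shared}. In the
first case, the \emph{share} of the owner is $1$ and that of the other end is
$0$. In the second case, both shares are $\frac12$. The \emph{weight}
$\lambda(x)$ of a root $x$ is the number of plain edges at $x$ plus the sum of
the shares of $x$. A root is \emph{heavy} if $\lambda(x)>2i+1$.

\begin{lemma}\label{shares}
We can choose the shares and order each set $R_k$ so that:
\begin{enumerate}
\item[(a)] $\sum_{x\in R}(\lambda(x)-2i-1)^+\le j-i$;
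\item[(b)] the heavy roots own no links, lie in $R_0$, and come first in $R_0$;
\item[(c)] the owner of a link comes later than its other end;
\item[(d)] if the excess is $0$, then $\lambda(x)\le t(x)$ for all $x\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
First give each link to the end that is not its parent. This end holds a token of
its edge to the link, so $\lambda(x)\le t(x)$ for every root $x$. In particular,
(a) holds and all heavy roots are in $R_0$.

Direct each owned link towards its owner. As long as possible, either make all
links of a directed cycle shared, or make one link owned by a heavy root shared.
The first operation changes no weight. The second moves weight $\frac12$ from a
root of weight at least $2i+\frac32$ to another root of $R_0$. So (a) and (d) are
preserved, and heavy roots stay in $R_0$. When the process stops, the owned links
form an acyclic digraph in which all heavy roots are sources. This gives the
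required orders.
\end{proof}

\section{Proof of Theorem~\ref{tokens}}\label{sec:proof}

Suppose the ends $x,y$ of a link $w$ are colored. Either some color of $w$ makes
neither $wx$ nor $wy$ a conflict, or each color of $w$ makes exactly one of them
a conflict. In the second case we call $w$ \emph{bad}, and we can choose which of
the two edges is the conflict. Flipping one end of a link changes whether it is
bad.

Initially, the vertices with prescribed colors, if any, get these colors. They
are roots of weight $0$ by Lemma~\ref{shares}(d). All other roots are made rich.
We then treat the levels $k=0,1,\dots$ in turn. At stage $k$ we fix the final
colors of the vertices of level $k$.

By~\eqref{plain}, at stage $k$ both ends of each plain edge at a root $x\in R_k$
have colors. The \emph{burden} $\beta(x)$ is the number of plain conflicts at $x$
plus the sum of the shares of $x$ in bad links. It is a multiple of $\frac12$,
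and
\begin{equation}\label{flip}
\mbox{\em flipping $x$ replaces $\beta(x)$ by $\lambda(x)-\beta(x)$.}
\end{equation}

\medskip
\noindent{\bf Step 1: heavy roots} (only for $k=0$){\bf.}
Let $a$ be the number of plain conflicts with a heavy end, and let $b$ be the
number of bad shared links with a heavy end. Keeping all other colors, color the
heavy roots so as to minimize
\[
a+\frac b2-\sum_{x\text{ heavy}}c(x).
\]
A heavy root $x$ owns no links. So by~\eqref{flip}, flipping $x$ would change
this expression by $(\lambda(x)-2\beta(x))-(i+j-2c(x))$, which is therefore
nonnegative. With Lemma~\ref{shares}(a), this gives
\[
2(\beta(x)-c(x))\le\lambda(x)-i-j\le1.
\]
The left side is an integer. Thus $\beta(x)\le c(x)$ unless $\lambda(x)=i+j+1$.
In that case $\beta(x)\le c(x)+\frac12$, and $x$ is the only heavy root by
Lemma~\ref{shares}(a). We call such a root \emph{exceptional}.

\medskip
\noindent{\bf Step 2: the other roots.}
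Go through the roots $x\in R_k$ that are not heavy, in order. If
$\beta(x)\le c(x)$, do nothing. Otherwise $x$ has positive weight, so it still
has its initial rich color, and $\beta(x)\ge j+\frac12$. Since
$\lambda(x)\le2i+1\le j+1$, we get
\[
\lambda(x)-\beta(x)\le\tfrac12.
\]
This means that all plain edges at $x$ are conflicts, and that all links in which
$x$ has a positive share are bad, except possibly one shared link $w$. Flip $x$.
If $w$ exists and its other end precedes $x$, make $x$ the owner of $w$. Now
$\beta(x)\le1\le i=c(x)$.

This operation preserves Lemma~\ref{shares}(c) and the weights of later roots. It
also does not increase the burden of any earlier root $y\in R_k$. Indeed, a plain
edge $xy$ has stopped being a conflict. A link between $x$ and $y$ in which $y$
had a positive share was shared, by Lemma~\ref{shares}(c). So it has either
stopped being bad or passed to $x$.

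Hence after Step~2, each $x\in R_k$ has $\beta(x)\le c(x)$, except that an
exceptional root may have $\beta(x)=c(x)+\frac12$.

\medskip
\noindent{\bf Step 3: non-roots.}
Let $Q$ be the multigraph on $R_k$ formed by the bad shared links. Orient $Q$ so
that at each vertex the indegree and outdegree differ by at most $1$. (Join a new
vertex to all vertices of odd degree, and follow an Euler tour of each
component.) Reversing all edges if necessary, we may assume that the exceptional
root, if there is one, has indegree at most its outdegree. Make the head of each
link of $Q$ its owner. This replaces each $\beta(x)$ by $\lfloor\beta(x)\rfloor$
or $\lceil\beta(x)\rceil$, and by $\lfloor\beta(x)\rfloor$ if $x$ is exceptional.
So now $\beta(x)\le c(x)$ for all $x\in R_k$.

Color each link of level $k$ so that it has no conflict with its ends if it is
not bad, and conflicts only with its owner if it is bad. Then color the other
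non-roots of level $k$, parents before children, so that none of them conflicts
with its parent. This completes stage $k$.

\medskip
We check that the final map is an $\HH$-coloring. At the end of stage $k$, all
neighbors of a root $x\in R_k$ have colors, and $x$ is in exactly
$\beta(x)\le c(x)$ conflicts. Afterwards, a neighbor of $x$ can change color only
if it is a root that is flipped in Step~2. The edge joining it to $x$ is plain,
so this flip removes a conflict. A vertex with a prescribed color has weight $0$
throughout, so it is never flipped and is in no conflicts.

Now let $v$ be a non-root. The children of $v$ are not links, so they do not
conflict with $v$. If $v$ is a link, then it is in at most $1\le i$ conflicts.
Otherwise $v$ does not conflict with its parent either, and it holds a token of
each of its remaining edges. As $v$ is not overloaded, there are at most
$(2i+1)-(i+1)=i$ such edges. This proves Theorem~\ref{tokens}.\qed

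\section{A construction}\label{sec:constr}

The extremal graphs below are those of~\cite{JKMX}. We use a slightly different
cover, and include the verification.

\begin{definition}
To attach a \emph{flag} at a vertex $v$, add new vertices $x,u_1,\dots,u_{i+1}$,
the edge $vx$, and the edges $vu_s$ and $xu_s$ for all $s$. The flag
\emph{attacks} a node $\alpha\in L(v)$ if its perfect matchings join $\alpha$ to
the rich nodes of all new vertices, and join $p(x)$ to every $p(u_s)$.
\end{definition}

Flags have two useful properties.
\begin{enumerate}
\item[(F1)] If an $\HH$-coloring chooses $\alpha$, then $v$ has a conflict in each
flag attacking $\alpha$. Otherwise all new vertices of that flag would be poor,
and $x$ would be in $i+1$ conflicts.
\item[(F2)] The new vertices and edges of a flag contribute $-1$ to the potential
of a subgraph that contains the whole flag, and at least $0$ to that of any other
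subgraph. Indeed, each $u_s$ with its edges contributes at least $-1$, and at
least $0$ if $x$ is absent. If $x$ is present, then $x$ and the edge $vx$
contribute at least $i$. The total is $-1$ only if nothing is missing.
\end{enumerate}

For $m\ge1$, take a path $v_1\dots v_m$ whose matchings join $p(v_{s+1})$ to
$r(v_s)$ for all $s<m$. At each $v_s$, attach $i$ flags attacking $p(v_s)$.
Attach one more flag attacking $p(v_1)$, and $j+1$ flags attacking $r(v_m)$. Call
the resulting graph $G_m$.

Suppose that this cover admits a coloring. By (F1), $v_m$ is poor. If $v_{s+1}$
is poor, then it already has $i$ conflicts in its flags, so $v_s$ is poor as
well. Hence $v_1$ is poor and is in at least $i+1$ conflicts, a contradiction.

So $G_m$ contains an $(i,j)$-critical subgraph $G'$, and $\rho(G')\le i-j-1$ by
Corollary~\ref{crit}. By (F2), $G'$ meets the path. Let their intersection have
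$\ell$ vertices and $q\ge1$ components. Its potential is $i\ell+(i+1)q$, and at
most $i\ell+j+2$ flags are attached to it. By (F2),
\[
\rho(G')\ge i\ell+(i+1)q-(i\ell+j+2)\ge i-j-1.
\]
Thus equality holds throughout. This forces $q=1$, and $G'$ must contain $v_1$,
$v_m$ and all flags at its path vertices. So $G'=G_m$. Therefore $G_m$ is
$(i,j)$-critical with $\rho(G_m)=i-j-1$, and it attains the bound for
$n=m+(i+2)(mi+j+2)$. This completes the proof of Theorem~\ref{main}.

\medskip
Flags also give the weighted form of the bound~\cite[Theorem~3.1]{KX}. Assign to
each vertex $v$ capacities $\bc_1(v)\in\{-1,\dots,i\}$ and
$\bc_2(v)\in\{-1,\dots,j\}$. In a \emph{$\bc$-coloring}, $v$ is in at most
$\bc_1(v)$ conflicts if it is poor, and in at most $\bc_2(v)$ if it is rich.
Define \emph{$\bc$-critical} graphs accordingly.

\begin{corollary}
If $i\ge1$, $j\ge2i$ and $G$ is a $\bc$-critical simple graph, then
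\[
\sum_{v\in V(G)}\bigl(i-j+1+\bc_1(v)+\bc_2(v)\bigr)-(i+1)|E(G)|\le i-j-1.
\]
\end{corollary}

\begin{proof}
Take a full cover of $G$ with no $\bc$-coloring. At each $v$, attach $i-\bc_1(v)$
flags attacking $p(v)$ and $j-\bc_2(v)$ flags attacking $r(v)$. By (F2), the left
side is the potential of the resulting graph $G^*$. By (F1), the cover of $G^*$
admits no coloring. Let $G'$ be a minimal induced subgraph of $G^*$ with no
coloring from this cover.

Consider a flag at $v$ attacking $\alpha$. If $\alpha$ is not chosen, we can make
all its new vertices rich, with no conflict at $v$. If $\alpha$ is chosen, we can
make $x$ rich and all $u_s$ poor, and then $vx$ is the only conflict in the flag.
So for each $z\in V(G)$, a $\bc$-coloring of $G-z$ extends to a coloring of
$G^*-z$. Hence $G'$ contains $G$. By (F2) and Corollary~\ref{crit},
$\rho(G^*)\le\rho(G')\le i-j-1$.
\end{proof}

\end{document}
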